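\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Existence of Optimal Couplings]{A Necessary and Sufficient Condition for\\ the Existence of Optimal Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60A10; 49Q22; 03E15; 28A35.}
\keywords{coupling; optimal transport; primal attainment; Strassen's theorem; Borel preorder; equivalence relation; capacitability}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Sys}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\marg}{marg}
\renewcommand{\emptyset}{\varnothing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
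\newtheorem{innercustom}{\customname}
\providecommand{\customname}{}
\newenvironment{restated}[2]
{\renewcommand\customname{#1}\renewcommand\theinnercustom{#2}\innercustom}
{\endinnercustom}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine which Borel cost functions admit optimal couplings for all marginals. For a cost that is bounded, or dominated by a sum of functions of one variable, we prove that the Monge--Kantorovich problem always has a solution if and only if every solution of the dual problem, for every pair of marginals, equals the cost at one point at least. For zero-one costs, this characterizes the analytic relations and preorders for which Strassen's theorem holds: the only obstruction is a measure-theoretic form of the strict order on an interval. The proof rests on a capacitability theorem for couplings carried by a closed set, which holds after adding a random label that is nearly independent of each coordinate. As applications, we solve coupling problems involving several equivalence relations at once, prove a directed shift-coupling theorem for commuting maps, and give a measure-free existence criterion for upper semicontinuous costs.
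\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be standard Borel spaces, and write $(\phi\oplus\psi)(x,y):=\phi(x)+\psi(y)$. By a \emph{cost} we mean a Borel function $c:X\times Y\to\R$ with $|c|\le a\oplus b$ for some fixed, finite, non-negative Borel functions $a$ and $b$. Probability measures $\mu$ on $X$ and $\nu$ on $Y$ are \emph{admissible} if $\int a\,d\mu+\int b\,d\nu<\infty$. For bounded $c$ we take $a$ and $b$ constant, so that all pairs are admissible. Writing $\Pi(\mu,\nu)$ for the set of couplings, the Monge--Kantorovich problem is
\begin{equation}\label{eqn:P}
\begin{split}
\text{minimize} &\qquad \textstyle\int c\,dP\\
\text{over} &\qquad P\in\Pi(\mu,\nu),
\end{split}\tag{P}
\end{equation}
and its dual is
\begin{equation}\label{eqn:D}
\begin{split}
\text{maximize} &\qquad \textstyle\int\phi\,d\mu+\int\psi\,d\nu\\
\text{over} &\qquad \text{integrable Borel }\phi,\psi\text{ with }\phi\oplus\psi\le c\text{ on }X\times Y,
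\end{split}\tag{D}
\end{equation}
where $\phi$ and $\psi$ take values in $[-\infty,\infty)$. Kellerer \cite{Kellerer} proved that the two values agree and that \eqref{eqn:D} always has a solution. Problem \eqref{eqn:P} may have none. This paper characterizes the costs for which it has a solution for all admissible marginals.

\subsection{Review of Prior Work}

Most existence theorems for \eqref{eqn:P} come from one of two sources.

The first is compactness. Optimal couplings exist for lower semicontinuous costs \cite{Villani}, and for limits of such costs in a suitable metric \cite{Kellerer}. When $c=1-\ind_R$ for a closed relation $R$, one obtains Strassen's theorem \cite{Strassen}, and in particular the coupling characterization of stochastic domination for closed orders. Beiglb\"ock and Pratelli \cite{BP} showed that a non-negative Borel cost can be \emph{rectified} to a cost with the same dual value which is lower semicontinuous in suitable topologies. However, an optimal coupling for the rectified cost need not be optimal for the original one.

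The second source is coupling theory, where $R$ is an equivalence relation that is usually far from closed. Optimal couplings exist for eventual equality of sequences \cite{Goldstein}, for equality up to a shift \cite{AT}, and for many orbit relations \cite{Georgii}. Jaffe \cite{Jaffe} placed these results in a common framework, proved existence and duality for all hypersmooth and all countable Borel equivalence relations, and conjectured the same for all Borel equivalence relations. Pratelli and Rigo \cite{PR} obtained equality of values for every Borel equivalence relation, using universally measurable invariant sets, and attainment after a modification of one marginal. See also \cite{LM} for the approximation of analytic equivalence relations by measures.

The paper \cite{Jaffe} draws attention to how little is known about existence for irregular costs in general. Jaffe and Raban \cite{JR} ask when \eqref{eqn:P} has minimizers for $c=1-\ind_R$, as a precise form of Thorisson's hypothesis that meaningful distributional relations have coupling counterparts \cite{Thorisson}. They prove equality of values for $F_\sigma$ preorders, and they show that attainment can fail, for instance for eventual domination. To our knowledge, no necessary and sufficient condition has been available, even for this class of relations.

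\subsection{Relation to Kantorovich Duality}\label{subsec:kant}

If $(\phi,\psi)$ solves \eqref{eqn:D}, then a coupling solves \eqref{eqn:P} exactly when it is carried by the \emph{contact set} $\{\phi\oplus\psi=c\}$. The crudest way for existence to fail is therefore that the contact set is empty. This happens in the classical example
\begin{equation}\label{eqn:classical}
X=Y=[0,1],\qquad \mu=\nu=\text{Lebesgue measure},\qquad c(x,y)=\ind\{x\ge y\}.
\end{equation}
Small rotations show that the value is zero. The pair $\phi(x)=x/2$, $\psi(y)=-y/2$ is thus optimal, and it lies strictly below $c$ everywhere.

In general, the contact set can be large and still carry no coupling of $\mu$ and $\nu$. Our main theorem says that one can then change the marginals, to absolutely continuous ones, so that the contact set of some dual optimizer is empty. Hence every failure of existence contains one of the crudest kind.

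The difficulty is the following. Limits of minimizing sequences are carried by a set $K$ which is closed in suitable topologies and contains the contact set. We need a dual certificate for the statement that a Borel set is null for every coupling carried by $K$. For $K=X\times Y$, Kellerer obtains such a certificate from Choquet's capacitability theorem, using that dual variables can be truncated to a fixed interval. For general $K$ there is no such truncation, and sequences of dual variables have no compactness. A similar difficulty in martingale transport is handled in \cite{DMT} by medial limits, whose existence needs an extra axiom. We instead perturb the marginals at random. Whenever a sequence of dual variables fails to produce a good approximate certificate, we find an arbitrarily small perturbation, with mean zero, that moves their limiting price up or down by a fixed amount. Prices are non-negative, so the resulting random walk must stop.

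\subsection{Statement of Main Results}

A \emph{rectangle} is a product of Borel sets. The following notion describes the limits of minimizing sequences.

\begin{definition}\label{def:adherent}
Let $d:X\times Y\to[0,\infty]$. A finite measure $P$ on $X\times Y$ is \emph{$d$-adherent} if $\inf_{U\times V}d=0$ for every rectangle with $P(U\times V)>0$. For $R\subseteq X\times Y$, it is \emph{$R$-adherent} if every such rectangle meets $R$.

An \emph{obstruction} for a cost $c$ consists of Borel functions $\phi,\psi$ with values in $[-\infty,\infty)$ such that $\phi\oplus\psi<c$ everywhere, together with a $(c-\phi\oplus\psi)$-adherent probability measure $P$.
\end{definition}

\begin{restated}{Theorem}{\ref{thm:cost}}
For a cost $c$, the following are equivalent:
\begin{itemize}
\item[(i)] Problem \eqref{eqn:P} has a solution for all admissible marginals.
\item[(ii)] For all admissible marginals, every solution of \eqref{eqn:D} has a non-empty contact set.
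\item[(iii)] The cost $c$ has no obstruction.
\end{itemize}
The equivalence persists if $\sigma$-finite measures on $X$ and $Y$ are fixed and all marginals, including those of $P$ in \textup{(iii)}, are required to be absolutely continuous with respect to them.
\end{restated}

Thus, to prove that optimal couplings exist, it is enough to exhibit a single contact point for each dual optimizer. For example, suppose that $c$ is lower semicontinuous and that $(\phi,\psi,P)$ is an obstruction. After refining the Polish topologies to make $\phi$ and $\psi$ continuous, every point in the support of $P$ is a contact point, which is a contradiction.

For relations, the criterion has a combinatorial form. A pair $(\mu,\nu)$ satisfies \emph{Hall's condition} for $R\subseteq X\times Y$ if $\mu(U)+\nu(V)\le1$ for every rectangle $U\times V$ disjoint from $R$. This is necessary for the existence of a coupling carried by $R$. We say that $R$ has the \emph{Strassen property} if it is sufficient for all $\mu$ and $\nu$.

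\begin{definition}
A \emph{ladder} in $R$ consists of a standard Borel probability space $(T,\lambda)$ and Borel maps $\xi:T\to X$, $\xi':T\to Y$ and $h:T\to\R$ such that, writing $s\to t$ when $(\xi(s),\xi'(t))\in R$,
\begin{itemize}
\item[(L1)] $s\to t$ implies $h(s)<h(t)$, and
\item[(L2)] every Borel set of positive measure contains points $s,t$ with $s\to t$.
\end{itemize}
\end{definition}

The model is the relation $x<y$ of \eqref{eqn:classical}, with $\xi$, $\xi'$ and $h$ all equal to the identity.

\begin{restated}{Theorem}{\ref{thm:relation}}
For an analytic set $R\subseteq X\times Y$, the following are equivalent:
\begin{itemize}
\item[(i)] $R$ has the Strassen property.
\item[(ii)] Every $R$-adherent finite measure has the same marginals as some measure carried by $R$.
\item[(iii)] For all $\mu$ and $\nu$, the following holds, with the minimum attained:
\[
\min_{P\in\Pi(\mu,\nu)}(1-P(R))=\sup\{\mu(U)+\nu(V)-1:(U\times V)\cap R=\emptyset\}.
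\]
\item[(iv)] $R$ has no ladder.
\end{itemize}
\end{restated}

This answers the question of \cite{JR} about minimizers, in its form for all marginals. For preorders it can be phrased through the equality case of stochastic domination. Write $\mu\preceq\nu$ if $\mu(D)\le\nu(D)$ for all increasing Borel sets $D$.

\begin{restated}{Corollary}{\ref{cor:order}}
For an analytic preorder $\preceq$ on $X$, the following are equivalent:
\begin{itemize}
\item[(i)] Whenever $\mu\preceq\nu$, some coupling of $\mu$ and $\nu$ is carried by $\{x\preceq y\}$.
\item[(ii)] Whenever $\mu\preceq\nu$, a bounded increasing Borel function $h$ satisfies $\int h\,d\mu=\int h\,d\nu$, and Borel sets $A,B$ satisfy $\mu(A)=\nu(B)=1$, there are $x\in A$ and $y\in B$ with $x\preceq y$ and $h(x)=h(y)$.
\end{itemize}
\end{restated}

Ladders can often be excluded without any measure theory. A \emph{fan} in $R$ consists of points $x,x_0,x_1,\ldots\in X$ and $y_0,y_1,\ldots\in Y$ with
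\[
(x,y_n)\in R,\qquad (x_n,y_n)\in R,\qquad (x_n,y_m)\notin R\qquad\text{for all }n<m.
\]

\begin{restated}{Corollary}{\ref{cor:fan}}
Every analytic relation without a fan has the Strassen property.
\end{restated}

Section~\ref{sec:applications} contains three applications. Every cost that is a function of finitely many Borel equivalence relations admits optimal couplings, even under constraints of the same form (Theorem~\ref{thm:several}); the case of one relation contains the conjectures of \cite{Jaffe}. Strassen's theorem holds for the forward-orbit order of finitely many commuting Borel maps (Theorem~\ref{thm:shift}). Finally, for upper semicontinuous costs and open relations, existence is decided by a single pattern on the Cantor set (Theorem~\ref{thm:usc}).

\subsection{Future Work}

Our results concern all marginals at once, or all absolutely continuous ones. They do not decide existence for one given pair. If that pair has no optimal coupling, we produce an obstruction with absolutely continuous marginals, but such an obstruction may also be present when the pair does have one.

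Our proof starts from a dual optimizer, so it does not cover costs that take the value $+\infty$. It also uses in an essential way that there are two marginals, when dual functions are rounded to rectangles in Proposition~\ref{prop:core}. We do not know what should replace Theorem~\ref{thm:cost} for three marginals or for martingale couplings.

\section{Applications}\label{sec:applications}

We now apply the main results to three families of problems. The notation $\N$ stands for $\{0,1,2,\ldots\}$.

\subsection{Several Equivalence Relations}

Coupling questions often involve more than one notion of equivalence. One may, for instance, want two random sequences to agree after a shift as often as possible, while prescribing the probability that they agree eventually. Constrained problems of this general type are proposed in \cite{Jaffe}.

Let $E_1,\ldots,E_k$ be Borel equivalence relations on $X$. They partition $X\times X$ into the \emph{cells}
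\[
R_I:=\{(x,y):\{i:(x,y)\in E_i\}=I\},\qquad I\subseteq\{1,\ldots,k\}.
\]

\begin{theorem}\label{thm:several}
Every cell has the Strassen property, and for all $\mu,\nu$ the set of vectors $\{(P(R_I))_I:P\in\Pi(\mu,\nu)\}$ is compact. Consequently, every cost that is a function of $\ind_{E_1},\ldots,\ind_{E_k}$ admits an optimal coupling. This remains true under any feasible family of constraints $\int f\,dP=0$ with each $f$ of the same form.
\end{theorem}

\begin{proof}
Suppose that $R_I$ has a fan. For $i\in I$, all points of the fan lie in one $E_i$-class. So for each $n<m$ there is $i\notin I$ with $(x_n,y_m)\in E_i$. By Ramsey's theorem, there are $l<m<n$ and a single $i\notin I$ such that $(x_l,y_m)$, $(x_l,y_n)$ and $(x_m,y_n)$ all lie in $E_i$. Then $(x_m,y_m)\in E_i$, contradicting $(x_m,y_m)\in R_I$. Hence Corollary~\ref{cor:fan} applies.

Now let $P_n\in\Pi(\mu,\nu)$ satisfy $P_n(R_I)\to p_I$ for all $I$. By Lemma~\ref{lem:compact}, we may assume that the restriction of $P_n$ to $R_I$ converges on every rectangle to a measure $Q_I$. This measure is $R_I$-adherent and has mass $p_I$. By Theorem~\ref{thm:relation}, some measure $Q_I'$ carried by $R_I$ has the same marginals. Then $\sum_IQ_I'$ is a coupling of $\mu$ and $\nu$ that gives mass $p_I$ to $R_I$. The last two assertions concern minimizing a linear function over a non-empty compact set.
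\end{proof}

\begin{remark}
For a single Borel equivalence relation $E$, Theorem~\ref{thm:relation} and Lemma~\ref{lem:separation} give
\[
\min_{P\in\Pi(\mu,\nu)}(1-P(E))=\max\{|\mu(A)-\nu(A)|:A\text{ Borel and $E$-invariant}\},
\]
where the maximum is attained by the Hahn decomposition. This is the statement conjectured in \cite{Jaffe}. That case does not need the full strength of our results: subtracting a measure carried by $E$ preserves Hall's condition, so an exhaustion argument is available. Such an argument fails for cells, already for the relation $x\ne y$ on three points.
\end{remark}

The number of relations must be finite, even if the cost depends continuously on them.

\begin{example}
On $\R/\Z$, let $(x,y)\in E_n$ if $x-y\in2^n\sqrt2\,\Z$, and put $c:=\sum_{n\ge1}2^{-n}(1-\ind_{E_n})$. Let $A$ and $B$ be disjoint arcs and let $P$ be uniform on $A\times B$. Let $\phi$ and $\psi$ vanish on $A$ and $B$ respectively, and equal $-\infty$ elsewhere. We have $c>0$ off the diagonal and $c\le2^{-n}$ on $E_n$. By ergodicity, $E_n$ meets every rectangle of positive measure. So $(\phi,\psi,P)$ is an obstruction.
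\end{example}

\subsection{Directed Shift-Couplings}

In a shift-coupling, either coordinate may be moved until the two agree. We consider the directed problem, in which only the first may be moved. Let $\theta_1,\ldots,\theta_k:X\to X$ be commuting Borel maps, and write $\theta^n:=\theta_1^{n_1}\cdots\theta_k^{n_k}$ for $n\in\N^k$. The maps need not be invertible or preserve any measure class.

\begin{proposition}\label{prop:wqo}
Let $\preceq$ be an analytic preorder. Suppose that every sequence $y_0,y_1,\ldots$ with a common lower bound has $y_n\preceq y_m$ for some $n<m$. Then $\mu\preceq\nu$ if and only if some coupling of $\mu$ and $\nu$ is carried by $\{x\preceq y\}$.
\end{proposition}

\begin{proof}
In a fan we would have $x_n\preceq y_n\preceq y_m$ for some $n<m$, which is forbidden. Apply Corollary~\ref{cor:fan} and Lemma~\ref{lem:separation}.
\end{proof}

\begin{theorem}\label{thm:shift}
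For probability measures $\mu,\nu$ on $X$, the following are equivalent:
\begin{itemize}
\item[(i)] There are a random point $Z$ with law $\mu$ and a random $N\in\N^k$ such that $\theta^NZ$ has law $\nu$.
\item[(ii)] We have $\mu(D)\le\nu(D)$ for every Borel set $D$ with $\theta_i(D)\subseteq D$ for all $i$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $x\preceq y$ if $y=\theta^nx$ for some $n\in\N^k$. This is a Borel preorder, and (ii) says that $\mu\preceq\nu$. By Dickson's lemma, every sequence in $\N^k$ has a term that is coordinatewise at most some later term. So Proposition~\ref{prop:wqo} applies. Given a coupling carried by $\{x\preceq y\}$, let $N$ be the first $n$ with $\theta^nx=y$ in a fixed enumeration of $\N^k$.
\end{proof}

For $k=1$, this is the deterministic case of Rost's description of the stopping distributions of a Markov chain \cite{Rost}. The analogue of Theorem~\ref{thm:shift} for two commuting flows is false.

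\begin{example}
Let $(u,\tau)\in[0,\infty)^2$ act on $\R\times(\R/\Z)^2$ by adding $(u,\tau,\sqrt2\,\tau)$. On $T=[0,1]$ with Lebesgue measure, put $\xi(s):=(s,0,s)$, $\xi'(s):=(s,0,s+\frac12)$ and $h(s):=s$. For the forward-orbit order, $s\to t$ holds exactly when $s\le t$ and $t-s+\frac12\in\sqrt2\,\N+\Z$. This excludes $s=t$, so (L1) holds. The allowed differences are dense in $(0,1)$, so (L2) follows from Steinhaus' theorem.
\end{example}

\subsection{Upper Semicontinuous Costs}

Upper semicontinuous costs arise when one maximizes the probability of an open event, such as a strict inequality. For them, measures can be removed from the criterion altogether. Let $X$ and $Y$ be Polish, and let $<$ denote the lexicographic order on $2^\N$.

\begin{theorem}\label{thm:usc}
\textup{(a)} An upper semicontinuous cost $c$ fails to have an optimal coupling for some admissible marginals if and only if there are continuous maps $\xi:2^\N\to X$, $\xi':2^\N\to Y$ and $f,f':2^\N\to\R$ such that
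\[
d(\alpha,\beta):=c(\xi(\alpha),\xi'(\beta))-f(\alpha)-f'(\beta)
\]
is everywhere positive, and is at most $2^{-n}$ whenever $\alpha<\beta$ share their first $n$ digits.

\textup{(b)} An open set $R\subseteq X\times Y$ fails the Strassen property if and only if there are continuous maps $\xi:2^\N\to X$ and $\xi':2^\N\to Y$ such that $(\xi(\alpha),\xi'(\beta))\in R$ exactly when $\alpha<\beta$.
\end{theorem}

\begin{proof}
(a) Let $(\phi,\psi,P)$ be an obstruction. By adherence, $\phi\oplus\psi$ is finite $P$-almost surely. By Lusin's theorem, there is a non-empty compact $T\subseteq X\times Y$ on which $\phi(x)$ and $\psi(y)$ are finite and continuous, and whose non-empty relatively open subsets all have positive measure. For $s=(x,y)$ and $t=(x',y')$ in $T$, put $e(s,t):=c(x,y')-\phi(x)-\psi(y')$. This function is positive and upper semicontinuous.

Every non-empty open $O\subseteq T$ satisfies $\inf_{O\times O}e=0$, by adherence applied to the projections of a compact subset of $O$ of positive measure. We can therefore choose non-empty open sets $O_\sigma\subseteq T$, indexed by finite binary words, as follows. If $\sigma$ has length $n$, then $O_{\sigma0}$ and $O_{\sigma1}$ have closures inside $O_\sigma$ and diameters below $2^{-n}$, and $e<2^{-n}$ on $O_{\sigma0}\times O_{\sigma1}$. These sets define a continuous map $(\xi,\xi'):2^\N\to T$. Take $f:=\phi\circ\xi$ and $f':=\psi\circ\xi'$.

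Conversely, given such maps, put $\phi(x):=\max\{f(\alpha):\xi(\alpha)=x\}$ with $\max\emptyset:=-\infty$, and define $\psi$ likewise from $f'$ and $\xi'$. These functions are upper semicontinuous, and $\phi\oplus\psi<c$. Let $P$ be the image of fair coin tossing under $(\xi,\xi')$. The preimage of a rectangle of positive measure is infinite, so it contains pairs $\alpha<\beta$ sharing arbitrarily many initial digits. Hence $(\phi,\psi,P)$ is an obstruction. Theorem~\ref{thm:cost} now gives (a).

(b) Given a ladder, use Lusin's theorem to assume that $T$ is compact, that $\lambda$ has full support, and that $\xi,\xi',h$ are continuous. By (L2) and openness, every non-empty open subset of $T$ contains non-empty open sets $O_0,O_1$ with $s\to t$ for all $s\in O_0$ and $t\in O_1$. The construction above gives a continuous $\tau:2^\N\to T$ with $\tau(\alpha)\to\tau(\beta)$ whenever $\alpha<\beta$. By (L1) there are no other edges, so $\xi\circ\tau$ and $\xi'\circ\tau$ are as required. Conversely, maps as in (b) form a ladder with coin-tossing measure and $h(\alpha):=\sum_n3^{-n}\alpha_n$. Apply Theorem~\ref{thm:relation}.
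\end{proof}

Without openness, a ladder need not contain a copy of a linear order.

\begin{example}
Let $R:=\{(x,x+4^{-n}):x\in\R,\ n\ge1\}$. By Steinhaus' theorem, the identity maps on $[0,1]$ form a ladder. By uniqueness of base-four expansions, two distinct vertical sections of $R$ share at most one point, so there are no maps as in Theorem~\ref{thm:usc}(b).
\end{example}

\section{Proofs of Main Results}

We first prove the capacitability theorem, Theorem~\ref{thm:capacity}. We then convert it into a statement about rectangles, from which the results on costs and on relations both follow.

\subsection{Preliminaries}

For a finite measure $P$ on $X\times Y$, let $\marg P$ be its pair of marginals. We write $\|\cdot\|$ for the total variation norm, and for the sum of the two norms in the case of a pair. For a pair $z$ of finite measures, $\Pi_K(z)$ is the set of measures carried by $K$ with marginals $z$. Analytic and coanalytic sets are measured in the completion.

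Call a subset of $X\times Y$ \emph{box-open} if it is a countable union of rectangles, and \emph{box-closed} if its complement is box-open. A countable union of box-closed sets is \emph{box-$F_\sigma$}. (Up to null sets, this is the $\omega$-topology of \cite{EKS}.) Finite unions and countable intersections of box-closed sets are box-closed. So are the sets $\{\phi\oplus\psi\le t\}$ and $\{\phi\oplus\psi\ge t\}$ for real Borel $\phi,\psi$.

Countably many Borel sets can be made open in a Polish topology with the same Borel sets \cite[Section~13.A]{Kechris}. Hence countably many box-closed sets can be made closed in a product of such topologies. Conversely, a closed set in such a product is box-closed.

Besides standard facts from \cite{Kechris}, we use the following four results.
\begin{itemize}
\item[(F1)] For a cost and admissible marginals, \eqref{eqn:P} and \eqref{eqn:D} have the same value, and \eqref{eqn:D} has a solution \cite[Theorems~2.14 and~2.21]{Kellerer}.
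\item[(F2)] For Polish spaces and lower semicontinuous $c:X\times Y\to[0,\infty]$, the minimum of $\int c\,dP$ over $\Pi(\mu,\nu)$ equals the supremum of $\int\phi\,d\mu+\int\psi\,d\nu$ over bounded continuous $\phi,\psi$ with $\phi\oplus\psi\le c$ \cite[Theorem~5.10]{Villani}.
\item[(F3)] The identity in Theorem~\ref{thm:relation}(iii) holds for closed, and hence for box-closed, sets \cite[Theorem~11]{Strassen}.
\item[(F4)] Let $M$ be a compact convex set and $G$ a convex set. If $F:M\times G\to\R$ is affine in each variable and continuous in the first, then $\max_M\inf_GF=\inf_G\max_MF$ \cite{Fan}.
\end{itemize}

The next lemma is standard.

\begin{lemma}\label{lem:compact}
Let $P_n$ be measures whose marginals are bounded by fixed finite measures $\mu$ and $\nu$. Then a subsequence converges on every rectangle to a finite measure $P$. Along this subsequence, $P(C)\ge\limsup_nP_n(C)$ for every box-closed $C$.
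\end{lemma}

\begin{proof}
In any compatible Polish topologies the sequence is tight, so a subsequence has a weak limit $P$. Its marginals are again bounded by $\mu$ and $\nu$. Approximating $\ind_U$ in $L^1(\mu)$ and $\ind_V$ in $L^1(\nu)$ by continuous functions with values in $[0,1]$ gives $P_n(U\times V)\to P(U\times V)$. A box-open set is a countable disjoint union of rectangles, so the last claim follows from Fatou's lemma.
\end{proof}

The following is a version of the rectification in \cite{BP}.

\begin{lemma}\label{lem:K}
Given $d:X\times Y\to[0,\infty]$ and probability measures $\mu,\nu$, there are countably many rectangles, on each of which $\inf d>0$, such that the complement $K$ of their union has the following property. A finite measure whose marginals are absolutely continuous with respect to $\mu$ and $\nu$ is $d$-adherent if and only if it is carried by $K$.
\end{lemma}

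\begin{proof}
Consider the pairs $(\ind_U,\ind_V)$ with $\inf_{U\times V}d>0$, as a subset of the separable space $L^1(\mu)\times L^1(\nu)$. Choose a countable dense subfamily, and let it define $K$. Adherent measures are then carried by $K$. Any pair in the full family is an almost everywhere limit of chosen pairs. So $(U\times V)\cap K\subseteq(N\times Y)\cup(X\times N')$ for some null sets $N$ and $N'$, which gives the converse.
\end{proof}

\subsection{Systems and Their Extensions}

We now fix the language for couplings carried by a closed set.

\begin{definition}
A \emph{system} is a tuple $\Sys=(X,Y,K,\mu,\nu)$, where $K$ is box-closed and $\mu,\nu$ are probability measures with $\Pi_K(\mu,\nu)\ne\emptyset$. The \emph{value} of a universally measurable set $S\subseteq K$ is
\[
v(S):=\sup\{P(S):P\in\Pi_K(\mu,\nu)\}.
\]
A \emph{potential} is a function $g=\phi\oplus\psi$, with $\phi,\psi$ bounded and Borel, that is non-negative on $K$. Its \emph{price} is $\int\phi\,d\mu+\int\psi\,d\nu$. A \emph{cover} of an arbitrary set $S\subseteq K$ is a sequence of potentials $g_i$ with $S\subseteq\bigcup_i\{g_i\ge1\}$, and its price is the sum of their prices. We write $\gamma(S)$ for the infimum of the prices of covers of $S$.
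\end{definition}

The price of $g$ equals $\int g\,dP$ for every $P\in\Pi_K(\mu,\nu)$. Hence $v\le\gamma$, and $\gamma\le1$.

\begin{lemma}\label{lem:closed}
Let $C\subseteq K$ be box-closed. For each $r>v(C)$, there is a potential of price less than $r$ that is at least $1$ on $C$. Moreover, if box-closed sets $C_k\subseteq K$ decrease to $C$, then $v(C_k)\downarrow v(C)$.
\end{lemma}

\begin{proof}
Make $C$ and $K$ closed, and apply (F2) to the function equal to $0$ on $C$, to $1$ on $K\setminus C$, and to $\infty$ elsewhere. If $(\phi,\psi)$ is nearly optimal, take the potential $1-\phi\oplus\psi$. For the second claim, apply Lemma~\ref{lem:compact} to couplings that are nearly optimal for the sets $C_k$.
\end{proof}

For a standard Borel space $L$ and $S\subseteq X\times Y$, put
\[
S^L:=\{((x,l),(y,l)):(x,y)\in S,\ l\in L\}.
\]
If $S$ is box-closed or box-$F_\sigma$, then so is $S^L$, because the diagonal of $L$ is box-closed.

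\begin{definition}
An \emph{extension} of $\Sys$ with label space $L$ is a system
\[
\Sys'=(X\times L,\,Y\times L,\,K^L,\,\mu',\,\nu')
\]
in which $\mu'$ and $\nu'$ project to $\mu$ and $\nu$. It is an \emph{$\eps$-extension} if, for some probability measure $\lambda$ on $L$,
\[
\|\mu'-\mu\otimes\lambda\|+\|\nu'-\nu\otimes\lambda\|\le\eps.
\]
\end{definition}

In an $\eps$-extension, the label is nearly independent of $x$ and nearly independent of $y$. It may depend strongly on the pair $(x,y)$.

We identify $S\subseteq K$ with $S^L$, and we regard potentials of $\Sys$ as potentials of $\Sys'$. Their prices do not change. Values can only decrease, since a coupling in $\Sys'$ projects to a coupling in $\Sys$. An extension of an extension is an extension, with the product of the label spaces. Every system is a $0$-extension of itself.

\begin{lemma}\label{lem:tower}
Suppose that $\Sys_n$ is an $\eps_n$-extension of $\Sys_{n-1}$ for each $n\ge1$. Then there is a system $\Sys_\infty$ that extends every $\Sys_n$ and is a $(\sum_n\eps_n)$-extension of $\Sys_0$.
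\end{lemma}

\begin{proof}
Let $L_n$ and $\lambda_n$ be the label space and the reference measure at step $n$, and put $L:=\prod_nL_n$. The marginals $\mu_n,\nu_n$ of the systems $\Sys_n$ have projective limits $\mu_\infty$ on $X\times L$ and $\nu_\infty$ on $Y\times L$.

Take a coupling in $\Sys_n$, and sample the remaining labels on each side from their conditional laws. This gives a coupling of $\mu_\infty$ and $\nu_\infty$ carried by the box-closed set on which $(x,y)\in K$ and the first $n$ labels agree. These sets decrease to $K^L$. By Lemma~\ref{lem:compact}, some coupling of $\mu_\infty$ and $\nu_\infty$ is carried by $K^L$.

Finally, the triangle inequality gives
\[
\|\mu_n-\mu_0\otimes\lambda_1\otimes\cdots\otimes\lambda_n\|+\|\nu_n-\nu_0\otimes\lambda_1\otimes\cdots\otimes\lambda_n\|\le\eps_1+\cdots+\eps_n.
\]
The bound passes to the limit, because the cylinder sets form a generating algebra.
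\end{proof}

\subsection{Capacitability after Extension}

The aim of this subsection is to show that $\gamma$ and $v$ nearly agree on an analytic set, once we pass to a suitable $\eps$-extension. The first lemma contains the random walk described in Subsection~\ref{subsec:kant}.

\begin{lemma}\label{lem:walk}
Let $S\subseteq K$ be box-$F_\sigma$ and let $\delta\in(0,1)$. There is a $\delta$-extension with a potential $g$ of price less than $v(S)+\delta$, such that $S\cap\{g\le1\}$ has value less than $\delta$ in the extension.
\end{lemma}

\begin{proof}
Fix a small $\eta\in(0,1)$ and put $r:=v(S)+\eta$. Write $S$ as an increasing union of box-closed sets $S_n$. By Lemma~\ref{lem:closed}, there are potentials $g_n$ of price less than $r$ with $g_n\ge1$ on $S_n$.

For $g=\phi\oplus\psi$ and a pair $w=(w_1,w_2)$ of signed measures, write $g[w]:=\int\phi\,dw_1+\int\psi\,dw_2$. Let $\mathcal Z$ be the convex cone of pairs $\marg Q$, where $Q$ is a finite measure carried by $K$. Potentials are non-negative on $\mathcal Z$. A \emph{node} is a triple $(z,I,p)$, where $z\in\mathcal Z$, the set $I\subseteq\N$ is infinite, and $g_n[z]\to p\in\R$ along $I$. Every node has $p\ge0$.

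\emph{Step 1.} We claim that, for each node $(z,I,p)$ and each $\kappa>0$, at least one of the following holds:
\begin{itemize}
\item[(a)] There is a potential $g$ with $g[z]\le p+\eta$ and $\int_S(1-g)^+\,dP\le2\eta$ for all $P\in\Pi_K(z)$.
\item[(b)] There are a pair $w$ with $\|w\|\le\kappa$ and an infinite $J\subseteq I$ such that $(z+w,J,p+\eta)$ and $(z-w,J,p-\eta)$ are nodes.
\end{itemize}

Discard finitely many indices so that $g_n[z]\le p+\eta$ for all $n\in I$, and let $G$ be the convex hull of $\{g_n:n\in I\}$. Let $\mathcal Q$ be the convex set of non-negative measures $Q$ with $Q\le P$ for some $P\in\Pi_K(z)$. Identifying measures with their densities with respect to $z=(z_1,z_2)$, let $M$ be the norm closure of
\[
\{(\marg Q,\,Q(S)):Q\in\mathcal Q\}\subseteq L^1(z_1)\times L^1(z_2)\times\R.
\]
The densities lie in $[0,1]$, so $M$ is convex and weakly compact. Apply (F4) to the function $t-g[m]$ of $(m,t)\in M$ and $g\in G$.

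Suppose that the minimax value is less than $2\eta$. Then some $g\in G$ satisfies $Q(S)-\int g\,dQ\le2\eta$ for all $Q\in\mathcal Q$. Taking for $Q$ the restriction of $P$ to $S\cap\{g<1\}$ gives (a).

Otherwise, there is $(m,t)\in M$ such that
\begin{equation}\label{eqn:gap}
g_n[m]\le t-2\eta\qquad\text{for all }n\in I.
\end{equation}
For each $Q\in\mathcal Q$, both $\marg Q$ and $z-\marg Q$ lie in $\mathcal Z$. Lemma~\ref{lem:compact} shows that the same is true of $m$ and $z-m$. Choose $Q\in\mathcal Q$ such that $m':=\marg Q$ satisfies $\|m'-m\|\le\kappa$ and $Q(S)\ge t-\eta$. Put $w_0:=m'-m$. Then
\[
z+w_0=(z-m)+m'\in\mathcal Z,\qquad z-w_0=(z-m')+m\in\mathcal Z.
\]
We have $g_n[m']\ge Q(S_n)$ and $Q(S_n)\to Q(S)$. Together with \eqref{eqn:gap}, this gives $\liminf_{n\in I}g_n[w_0]\ge\eta$. Also $g_n[w_0]\le g_n[z]$, because $z-w_0\in\mathcal Z$. So $g_n[w_0]$ converges along some infinite $J\subseteq I$ to a finite limit $q\ge\eta$. Since $\mathcal Z$ is convex, $w:=(\eta/q)w_0$ satisfies (b).

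\emph{Step 2.} Choose an integer $D\ge1$ so large that a simple symmetric random walk with steps $\pm\eta$, started from $r$, stays non-negative for $D$ steps with probability less than $\eta$. Put $\kappa:=\delta/D$.

Grow a binary tree from a root node $(z_0,I_0,p_0)$ with $z_0=(\mu,\nu)$, so that $p_0\le r$. A node is a leaf if it has depth $D$ or satisfies (a). Every other node receives the two children given by (b). Let $L$ be the finite set of leaves $l=(z_l,I_l,p_l)$, and put $\lambda(l):=2^{-\operatorname{depth}(l)}$. Then
\[
\sum_l\lambda(l)z_l=z_0,\qquad\sum_l\lambda(l)p_l=p_0,\qquad\|z_l-z_0\|\le\delta.
\]
Along a path chosen by fair coin tosses, the third coordinate performs a simple random walk and stays non-negative. Hence the leaves of depth $D$ have total weight less than $\eta$.

The pair $\sum_l\lambda(l)\,z_l\otimes\delta_l$ defines a $\delta$-extension with label space $L$. For a leaf of depth less than $D$, let $g^l$ be given by (a). For a leaf of depth $D$, let $g^l:=1$; here $g^l[z_l]\le2$. Together these define a potential $\bar g$ of the extension, with price at most
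\[
\sum_l\lambda(l)(p_l+\eta)+2\eta\le v(S)+4\eta.
\]
Every coupling $P$ in the extension is a $\lambda$-mixture of measures $P_l\in\Pi_K(z_l)$, each carrying its label $l$. So $\int_S(1-\bar g)^+\,dP\le2\eta$.

Finally, put $g:=\bar g/(1-\sqrt\eta)$. On $\{g\le1\}$ we have $1-\bar g\ge\sqrt\eta$, so $S\cap\{g\le1\}$ has value at most $2\sqrt\eta$. The price of $g$ is at most $(v(S)+4\eta)/(1-\sqrt\eta)$. For small $\eta$, both bounds are as required.
\end{proof}

Iterating the lemma gives a cover of all of $S$.

\begin{proposition}\label{prop:fsigma}
Let $S\subseteq K$ be box-$F_\sigma$ and let $\eps>0$. In some $\eps$-extension, $S$ has a cover of price less than $v(S)+\eps$.
\end{proposition}

\begin{proof}
Assume $\eps<1$, and put $\delta_k:=2^{-k-2}\eps$ for $k\ge1$. Write $S$ as an increasing union of box-closed sets $S_k$. Start from $\Sys_0:=\Sys$ and $C_0:=K$.

At step $k$, apply Lemma~\ref{lem:walk} to the box-$F_\sigma$ set $S\cap C_{k-1}$ in $\Sys_{k-1}$. This gives a $\delta_k$-extension $\Sys_k$ and a potential $g_k$. The set $C_k:=C_{k-1}\cap\{g_k\le1\}$ is box-closed, and $S\cap C_k$ has value less than $\delta_k$ in $\Sys_k$. The price of $g_1$ is less than $v(S)+\delta_1$, and for $k\ge2$ the price of $g_k$ is less than $\delta_{k-1}+\delta_k$. By Lemma~\ref{lem:closed}, $\Sys_k$ also has a potential $g_k'$ of price less than $\delta_k$ with $g_k'\ge1$ on $S_k\cap C_k$.

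Pass to the $\eps$-extension $\Sys_\infty$ of Lemma~\ref{lem:tower}. A point of $S$ either has $g_k>1$ for some $k$, or lies in $S_k\cap C_k$ for all large $k$. So the potentials $g_k$ and $g_k'$ form a cover of $S$. Its price is at most $v(S)+3\sum_k\delta_k<v(S)+\eps$.
\end{proof}

We now pass to analytic sets. The last paragraph of the proof is Choquet's argument \cite[Theorem~30.13]{Kechris}; the work lies in finding a set function to which it applies.

\begin{theorem}\label{thm:capacity}
Let $\Sys$ be a system, let $\Gamma\subseteq K$ be analytic, and let $\eps>0$. In some $\eps$-extension, $\Gamma$ has a cover of price less than $v(\Gamma)+\eps$.
\end{theorem}

\begin{proof}
For arbitrary $S\subseteq K$, let $W(S)$ be the infimum of the numbers $r$ with the following property: for every extension $\Sys'$ of $\Sys$ and every $\eps'>0$, there is an $\eps'$-extension of $\Sys'$ in which $\gamma(S)<r$. It suffices to prove $W(\Gamma)\le v(\Gamma)$, where $v$ is the value in $\Sys$.

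The function $W$ is monotone and at most $1$. If $C\subseteq K$ is box-closed, then Lemma~\ref{lem:closed} applies in every extension, and values do not increase under extension. Hence
\begin{equation}\label{eqn:Wclosed}
W(C)\le v(C).
\end{equation}

We claim that $S_n\uparrow S$ implies $W(S)=\sup_nW(S_n)$. Take $r>\sup_nW(S_n)$, an extension $\Sys_0$ of $\Sys$, and numbers $0<\eps'<\delta$. For $n\ge1$, recursively choose a $2^{-n-1}\eps'$-extension $\Sys_n$ of $\Sys_{n-1}$ in which $S_n$ has a cover $(g_{n,i})_i$ of price less than $r$. This is possible because $\Sys_{n-1}$ extends $\Sys$. All these covers are available in the $(\eps'/2)$-extension $\Sys_\infty$ of $\Sys_0$ given by Lemma~\ref{lem:tower}.

Choose $i_n$ so that the \emph{tail} potentials $g_{n,i}$ with $i>i_n$ have total price less than $2^{-n}\delta$. In $\Sys_\infty$, define
\[
C_n:=K\cap\bigcup_{i\le i_n}\{g_{n,i}\ge1\},\qquad F:=\bigcup_N\bigcap_{n\ge N}C_n.
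\]
Each $C_n$ is box-closed and has value less than $r$. So $F$ is box-$F_\sigma$ and has value at most $r$. By Proposition~\ref{prop:fsigma}, $F$ has a cover of price less than $r+\delta$ in an $(\eps'/2)$-extension of $\Sys_\infty$.

A point of $S$ lies in $S_n$ for all large $n$. It therefore either lies in $F$ or is covered by a tail potential. Thus $\gamma(S)<r+2\delta$ in an $\eps'$-extension of $\Sys_0$. It follows that $W(S)\le r+2\delta$, which proves the claim.

We may assume $\Gamma\ne\emptyset$. Choose Polish topologies on $X$ and $Y$ in which $K$ is closed, and a continuous surjection $f:\N^\N\to\Gamma$. Let $r<W(\Gamma)$. By the claim, we can choose $n_0,n_1,\ldots$ recursively so that
\[
\Gamma_k:=f(\{\alpha:\alpha_i\le n_i\text{ for all }i\le k\})
\]
satisfies $W(\Gamma_k)>r$ for every $k$. The closures $\overline{\Gamma_k}$ lie in $K$, and $v(\overline{\Gamma_k})>r$ by \eqref{eqn:Wclosed}. By Lemma~\ref{lem:closed}, their intersection has value at least $r$. If a point lies in this intersection, it is a limit of points $f(\alpha^k)$ with $\alpha^k_i\le n_i$ for $i\le k$. A subsequence of $(\alpha^k)$ converges, so the point lies in $\Gamma$. Hence $v(\Gamma)\ge r$.
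\end{proof}

\subsection{Complementary Slackness}

In this subsection we remove the labels and replace potentials by rectangles. The outcome is a family of dual constraints that are tight for one adherent measure, while at each point of the zero set at least one of them is slack.

\begin{proposition}\label{prop:core}
Let $d:X\times Y\to[0,\infty]$ have analytic zero set $\Gamma$. Suppose that probability measures $\mu,\nu$ have a $d$-adherent coupling, but no coupling carried by $\Gamma$. Then there are a $d$-adherent probability measure $P$, whose marginals are absolutely continuous with respect to $\mu$ and $\nu$, and rectangles $U_j\times V_j$ for $j\ge1$, such that
\[
\inf_{U_j\times V_j}d>0,\qquad P(U_j\times V_j)=P(U_j^c\times V_j^c)=0,\qquad\Gamma\subseteq\bigcup_jU_j^c\times V_j^c.
\]
\end{proposition}

\begin{proof}
Let $K\supseteq\Gamma$ be given by Lemma~\ref{lem:K}, so that $\Pi_K(\mu,\nu)\ne\emptyset$.

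\emph{Step 1: making $\Gamma$ null.} Put $z_0:=(\mu,\nu)$. Given $z_n$, let $v_n$ be the supremum of $P(\Gamma)$ over $\Pi_K(z_n)$, and choose $P_n\in\Pi_K(z_n)$ with $P_n(\Gamma)\ge v_n/2$. Let $Q_n$ be the restriction of $P_n$ to $\Gamma$, and put $z_{n+1}:=\marg(P_n-Q_n)$. The masses of the $Q_n$ are summable, so $v_n\to0$.

The pairs $z_n$ decrease to $z_\infty:=z_0-\sum_n\marg Q_n$, and $\Pi_K(z_\infty)\ne\emptyset$ by Lemma~\ref{lem:compact}. We have $z_\infty\ne0$, since otherwise $\sum_nQ_n$ would be a coupling carried by $\Gamma$. If $P\in\Pi_K(z_\infty)$, then $P+\sum_{m\ge n}Q_m\in\Pi_K(z_n)$. So $P(\Gamma)\le v_n$ for all $n$, and $P(\Gamma)=0$. Normalizing $z_\infty$ gives a system $(X,Y,K,\mu_*,\nu_*)$ with $\mu_*\ll\mu$, $\nu_*\ll\nu$ and $v(\Gamma)=0$.

\emph{Step 2: choosing a label.} By Theorem~\ref{thm:capacity}, $\Gamma$ has a cover $(g_i)$ of price less than $1/3$ in some $(1/3)$-extension of this system. Denote the marginals of the extension by $\mu',\nu'$ and its reference measure by $\lambda$. The parts of $\mu'$ and $\nu'$ that are singular with respect to $\mu_*\otimes\lambda$ and $\nu_*\otimes\lambda$ have total mass at most $1/3$.

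Take any coupling in the extension, and delete the pairs in which either coordinate lies in the null set carrying the corresponding singular part. What remains is a measure $P'$ of mass at least $2/3$, which we regard as a measure on $K\times L$. Its $(x,l)$- and $(y,l)$-marginals are absolutely continuous with respect to $\mu_*\otimes\lambda$ and $\nu_*\otimes\lambda$. Also $\sum_i\int g_i\,dP'<1/3$, since the $g_i$ are non-negative on $K^L$.

Disintegrate $P'=\int P_l\otimes\delta_l\,d\lambda(l)$. For almost every $l$, the finite measure $P_l$ is carried by $K$ and has marginals absolutely continuous with respect to $\mu_*$ and $\nu_*$. Comparing integrals over $l$, we find such an $l$ for which the mass of $P_l$ exceeds $\sum_i\int g_i\,dP_l$, with $g_i$ evaluated at the label $l$. Fix this label and normalize. We obtain a probability measure $P_*$ carried by $K$, with absolutely continuous marginals, and potentials $\phi_i\oplus\psi_i$ on $X\times Y$ that cover $\Gamma$ and satisfy
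\[
\sum_i\int\phi_i\oplus\psi_i\,dP_*<1.
\]

\emph{Step 3: rounding.} We use random thresholds, as in the usual proof of the max-flow min-cut theorem by linear programming. For $t\in\R$, put $U_{i,t}:=\{\phi_i<t\}$ and $V_{i,t}:=\{\psi_i\le-t\}$. The rectangle $U_{i,t}\times V_{i,t}$ is disjoint from $K$. Moreover,
\[
(x,y)\in U_{i,t}^c\times V_{i,t}^c\quad\Longleftrightarrow\quad-\psi_i(y)<t\le\phi_i(x).
\]
Let $\theta$ be uniform on $[0,1)$, and let $(x,y)\in K$. The number of such $t$ in $\theta+\Z$ has mean $\phi_i(x)+\psi_i(y)$, and it is at least one whenever this mean is at least one. So, for a suitable $\theta$, the countably many rectangles indexed by $i$ and $t\in\theta+\Z$ can be listed as $U_j\times V_j$ with
\begin{equation}\label{eqn:cuts}
(U_j\times V_j)\cap K=\emptyset,\qquad\Gamma\subseteq\bigcup_jU_j^c\times V_j^c,\qquad\sum_jP_*(U_j^c\times V_j^c)<1.
\end{equation}

Choose Polish topologies in which the rectangles that define $K$ in Lemma~\ref{lem:K} are open. By inner regularity of the marginals of $P_*$, we can replace $U_j$ and $V_j$ by compact subsets while preserving \eqref{eqn:cuts}. Each $U_j\times V_j$ is then covered by finitely many of the defining rectangles, so $\inf_{U_j\times V_j}d>0$.

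Finally, let $P$ be $P_*$ conditioned on the complement of $\bigcup_jU_j^c\times V_j^c$. It is carried by $K$, so it vanishes on each $U_j\times V_j$, and it is $d$-adherent by Lemma~\ref{lem:K}.
\end{proof}

\subsection{Given a Cost Function}

We can now prove the main theorem.

\begin{theorem}\label{thm:cost}
For a cost $c$, the following are equivalent:
\begin{itemize}
\item[(i)] Problem \eqref{eqn:P} has a solution for all admissible marginals.
\item[(ii)] For all admissible marginals, every solution of \eqref{eqn:D} has a non-empty contact set.
\item[(iii)] The cost $c$ has no obstruction.
\end{itemize}
The equivalence persists if $\sigma$-finite measures on $X$ and $Y$ are fixed and all marginals, including those of $P$ in \textup{(iii)}, are required to be absolutely continuous with respect to them.
\end{theorem}

\begin{proof}
Marginals will only be replaced by absolutely continuous ones, so the argument also proves the last sentence. By (F1), an optimal coupling is carried by the contact set of every dual optimizer. Thus (i) implies (ii).

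To see that (ii) implies (iii), let $(\phi,\psi,P)$ be an obstruction. By adherence, $\phi$ and $\psi$ are finite $P$-almost surely. Conditioning $P$ on a rectangle, we may assume that it is carried by a rectangle $A\times B$ on whose sides $a,b,\phi,\psi$ are bounded. Its marginals $\mu,\nu$ are then admissible.

Let $(\phi',\psi')$ solve \eqref{eqn:D} for $\mu,\nu$. Within $A\times B$, the set $\{\phi'\oplus\psi'>\phi\oplus\psi\}$ is the union of the rectangles $\{\phi'-\phi>p\}\times\{\psi'-\psi>q\}$ over rationals with $p+q>0$. On each of them $c-\phi\oplus\psi\ge p+q$, so each is $P$-null. Integrating against $P$ shows that $(\phi,\psi)$ also solves \eqref{eqn:D}. Its contact set is empty, so (ii) fails.

To see that (iii) implies (i), suppose that admissible $\mu,\nu$ have no optimal coupling. Let $(\phi_0,\psi_0)$ solve \eqref{eqn:D}, and put $d:=c-\phi_0\oplus\psi_0\ge0$. By (F1), there are couplings $P_n$ with $\int d\,dP_n\to0$. If $\inf_{U\times V}d>0$, then $P_n(U\times V)\to0$. So any limit given by Lemma~\ref{lem:compact} is a $d$-adherent coupling. No coupling is carried by $\Gamma:=\{d=0\}$, since it would be optimal. Hence Proposition~\ref{prop:core} provides $P$ and rectangles $U_j\times V_j$.

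Put $\alpha_j:=2^{-j-1}\min\{1,\inf_{U_j\times V_j}d\}>0$, and define
\[
\phi:=\phi_0+\sum_j\alpha_j\ind_{U_j},\qquad\psi:=\psi_0-\sum_j\alpha_j\ind_{V_j^c}.
\]
Then
\begin{equation}\label{eqn:slack}
c-\phi\oplus\psi=d-\sum_j\alpha_j\bigl(\ind_{U_j\times V_j}-\ind_{U_j^c\times V_j^c}\bigr)\ge\frac d2+\sum_j\alpha_j\ind_{U_j^c\times V_j^c}.
\end{equation}
The right side is positive everywhere, because the sets $U_j^c\times V_j^c$ cover $\Gamma$.

It remains to check adherence. Let $P(U\times V)>0$ and $N\ge1$. Some sub-rectangle of $U\times V$ has positive measure and is such that $\ind_{U_j}$ and $\ind_{V_j}$ are constant on its sides for all $j\le N$. Since $P(U_j\times V_j)=P(U_j^c\times V_j^c)=0$, the first $N$ terms of the middle sum in \eqref{eqn:slack} vanish on this sub-rectangle. The infimum of $d$ on it is zero. Hence $\inf_{U\times V}(c-\phi\oplus\psi)\le\sum_{j>N}\alpha_j$, which tends to zero. So $(\phi,\psi,P)$ is an obstruction.
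\end{proof}

\subsection{Given a Relation}

We now take $d=1-\ind_R$, for which $d$-adherence is $R$-adherence.

\begin{theorem}\label{thm:relation}
For an analytic set $R\subseteq X\times Y$, the following are equivalent:
\begin{itemize}
\item[(i)] $R$ has the Strassen property.
\item[(ii)] Every $R$-adherent finite measure has the same marginals as some measure carried by $R$.
\item[(iii)] For all $\mu$ and $\nu$, the following holds, with the minimum attained:
\[
\min_{P\in\Pi(\mu,\nu)}(1-P(R))=\sup\{\mu(U)+\nu(V)-1:(U\times V)\cap R=\emptyset\}.
\]
\item[(iv)] $R$ has no ladder.
\end{itemize}
\end{theorem}

\begin{proof}
An $R$-adherent probability measure vanishes on rectangles disjoint from $R$, so its marginals satisfy Hall's condition. Thus (i) implies (ii). Clearly (iii) implies (i).

Assume (ii), and let $H$ be the supremum in (iii). Every coupling has $1-P(R)\ge H$. Let $K\supseteq R$ be given by Lemma~\ref{lem:K}. Rectangles disjoint from $K$ are disjoint from $R$, so (F3) gives a coupling $P$ with $P(K)\ge1-H$. The restriction of $P$ to $K$ is $R$-adherent. Replacing it by a measure carried by $R$ with the same marginals gives a coupling that attains $H$. So (iii) holds.

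Next suppose that $R$ has a ladder. By (L2), the image of $\lambda$ under $(\xi,\xi')$ is $R$-adherent. Suppose that a measure carried by $R$ had the same marginals. By disintegrating $\lambda$ over $\xi$ and over $\xi'$, we could lift it to random points $s$ and $t$, both with law $\lambda$, such that $s\to t$ almost surely. Then $h(s)<h(t)$ almost surely, although $h(s)$ and $h(t)$ have the same law. This is impossible, so (ii) implies (iv).

Finally, suppose that (ii) fails. Proposition~\ref{prop:core} provides an $R$-adherent probability measure $P$ and rectangles $U_j\times V_j$ disjoint from $R$. The Borel set
\[
T:=\{(x,y):\ind_{U_j}(x)=\ind_{V_j^c}(y)\text{ for all }j\}
\]
has full measure. Let $\lambda:=P$, let $\xi$ and $\xi'$ be the coordinate maps, and put
\[
h(x,y):=\sum_j2^{-j}\ind_{U_j}(x)=\sum_j2^{-j}\ind_{V_j^c}(y).
\]
If $(x,y')\in R$, then $\ind_{U_j}(x)\le\ind_{V_j^c}(y')$ for all $j$, and the inequality is strict for some $j$. This gives (L1). A Borel subset of $T$ of positive measure contains a compact set of positive measure, and the product of the two projections of that set meets $R$. This gives (L2), so (iv) fails.
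\end{proof}

For preorders, Hall's condition reduces to stochastic domination by a standard form of Lusin's separation theorem.

\begin{lemma}\label{lem:separation}
Let $\preceq$ be an analytic preorder on $X$, with graph $R$. If the rectangle $U\times V$ is disjoint from $R$, then some increasing Borel set $D$ satisfies $U\subseteq D\subseteq V^c$. Consequently, the supremum in Theorem~\ref{thm:relation}\textup{(iii)} equals the supremum of $\mu(D)-\nu(D)$ over increasing Borel sets, and Hall's condition is equivalent to $\mu\preceq\nu$.
\end{lemma}

\begin{proof}
The set $V^\downarrow$ of points below some point of $V$ is analytic, and it is disjoint from $D_0:=U$. If a Borel set $D_n$ is disjoint from $V^\downarrow$, then so is its upward closure, which is analytic. By Lusin's theorem, this closure lies in a Borel set $D_{n+1}$ disjoint from $V^\downarrow$. Take $D:=\bigcup_nD_n$.

For the consequence, note that $\mu(U)+\nu(V)-1\le\mu(D)-\nu(D)$, and that $D\times D^c$ is disjoint from $R$ for every increasing $D$.
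\end{proof}

\begin{corollary}\label{cor:order}
For an analytic preorder $\preceq$ on $X$, the following are equivalent:
\begin{itemize}
\item[(i)] Whenever $\mu\preceq\nu$, some coupling of $\mu$ and $\nu$ is carried by $\{x\preceq y\}$.
\item[(ii)] Whenever $\mu\preceq\nu$, a bounded increasing Borel function $h$ satisfies $\int h\,d\mu=\int h\,d\nu$, and Borel sets $A,B$ satisfy $\mu(A)=\nu(B)=1$, there are $x\in A$ and $y\in B$ with $x\preceq y$ and $h(x)=h(y)$.
\end{itemize}
\end{corollary}

\begin{proof}
Under a coupling as in (i), we have $h(x)\le h(y)$ with equal means, so almost every pair is as required in (ii).

Suppose that (i) fails. By Lemma~\ref{lem:separation} and Theorem~\ref{thm:relation}, Proposition~\ref{prop:core} applies. It provides an adherent $P$ and rectangles $U_j\times V_j$. The marginals of $P$ satisfy $\mu\preceq\nu$. Choose increasing Borel sets $D_j$ with $U_j\subseteq D_j\subseteq V_j^c$, and put $h:=\sum_j2^{-j}\ind_{D_j}$. Since $P(D_j\times D_j^c)=0$, we have $P$-almost surely
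\[
\ind_{U_j}(x)\le\ind_{D_j}(x)\le\ind_{D_j}(y)\le\ind_{V_j^c}(y)=\ind_{U_j}(x).
\]
Hence $\int h\,d\mu=\int h\,d\nu$, and the sets
\[
A:=\{\ind_{U_j}=\ind_{D_j}\text{ for all }j\},\qquad B:=\{\ind_{V_j^c}=\ind_{D_j}\text{ for all }j\}
\]
satisfy $\mu(A)=\nu(B)=1$. If $x\in A$, $y\in B$ and $x\preceq y$, then $(x,y)\in U_j^c\times V_j^c$ for some $j$. So $x\notin D_j$ and $y\in D_j$, which gives $h(x)<h(y)$. Thus (ii) fails.
\end{proof}

It remains to prove the combinatorial criterion used in the applications.

\begin{corollary}\label{cor:fan}
Every analytic relation without a fan has the Strassen property.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:relation}, it suffices to find a fan in any ladder. For $\delta>0$, the set
\[
\{t\in T:h(t)-h(s)\ge\delta\text{ for all }s\text{ with }s\to t\}
\]
is coanalytic. If it had positive measure, it would contain a Borel set of positive measure on which $h$ varies by less than $\delta$. That set would contain no edge, contrary to (L2). Hence there is a Borel set $T_1$ of full measure such that every $t\in T_1$ has edges $s\to t$ with $h(t)-h(s)$ arbitrarily small.

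The restriction to $T_1$ is again a ladder. The same argument, with the two ends of an edge exchanged, gives $s\in T_1$ having edges $s\to t$ with $t\in T_1$ and $h(t)-h(s)$ arbitrarily small. By (L1), we may choose $t_n\in T_1$ with $s\to t_n$ and $h(t_n)$ strictly decreasing. Since $t_n\in T_1$, there are $s_n\to t_n$ with $h(s_n)>h(t_{n+1})$. For $m>n$ we then have $h(s_n)>h(t_m)$, so $s_n\to t_m$ is impossible by (L1). The points $x:=\xi(s)$, $x_n:=\xi(s_n)$ and $y_n:=\xi'(t_n)$ form a fan.
\end{proof}

\end{document}
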